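\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fqbar}{\overline{\mathbf{F}}_q}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
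\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Codes from covers of a surface]{Codes from covers of a surface: a quadratic bound and the exact range of positive relative distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Couvreur, Lebacque and Perret proved a lower bound $n-\Gamma\cdot G$ for the minimum distance of a code from a surface, and showed that it lifts to finite covers. We prove a family of liftable bounds with an additional term $G^2/2r$, of which theirs is the limit as $r\to\infty$. For $r=1$ our bound is sharp on every split cover of a product of curves. It can remain positive for $G^2$ close to $2n$, whereas the linear bound is void once $G^2\geq n$. We then determine the whole range in which a geometric bound of this kind can be positive. For an ample divisor $G$, we give a necessary and sufficient condition, stated on the bottom surface, for the relative distance to stay bounded away from zero in all covers that are \'etale above the evaluation points.
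\end{abstract}

\maketitle

\section*{Introduction}

A Goppa code of length $n$ on a curve has minimum distance at least $n-\deg G$. This estimate scales with the degree in any cover where the evaluation points split, which makes it suitable for towers. For a surface $X$ with a set $\cP$ of $n$ rational points, the first general estimates are due to Aubry \cite{Aubry} and S.~H.~Hansen \cite{Hansen}. Estimates under assumptions on the canonical class or on the curves of $X$ appear in \cite{ABHP}.

Couvreur, Lebacque and Perret \cite{CLP} studied which estimates survive in covers. They call a linear system $\Gamma$ \emph{$\cP$--interpolating} if it has members through $\cP$ and these have a finite base locus. Their main bound \cite[Theorem 1.10]{CLP} is
\begin{equation}\label{eq:CLP}
d\geq n-\Gamma\cdot G .
\end{equation}
They show that it lifts under finite morphisms, as do Hansen's bounds by Seshadri constants \cite[\S1.9]{CLP}. We know of no stronger liftable bound for arbitrary surfaces. For Siegel modular varieties, Maeda \cite{Maeda} recently obtained bounds independent of the level, using a stratification specific to these varieties.

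The bound \eqref{eq:CLP} has two shortcomings. On $\P^1\times\P^1$, in bidegree $(a,b)$, it misses the true distance by $ab=G^2/2$ (see \cite{Hansen} and \cite[Example 1.16]{CLP}). Moreover, $\Gamma^2\geq n$ by \cite[Proposition 1.9]{CLP}, so the Hodge index theorem makes \eqref{eq:CLP} void for every ample $G$ with $G^2\geq n$. At that point the leading term $G^2/2$ of the dimension is only half of the length.

\subsection*{Our contribution}
Let $\delta(G)$ be the infimum of $d/\deg f$ over the codes defined by $f^*G$ and $f^{-1}(\cP)$, where $f$ runs over the finite normal covers of $X$ over $\Fqbar$ that are \'etale above $\cP$. This is the best possible bound that is valid in all such covers.

In \S\ref{sec:bound} we attach to a nef $\Q$--divisor $\Gamma$ and an integer $r\geq1$ a \emph{defect} $e_r(\Gamma)\geq0$, defined on $X$. If $r\Gamma-G$ has positive degree, Theorem~\ref{thm:bound} gives
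\begin{equation}\label{eq:main}
\delta(G)\geq n-\Gamma\cdot G+\frac{G^2}{2r}-\frac{e_r(\Gamma)}{r}.
\end{equation}
The theorem also covers ramified morphisms, and divisors that do not come from $X$. Letting $r\to\infty$ recovers \eqref{eq:CLP} and Hansen's Seshadri bounds. In the grid examples of \cite{CLP} we may keep the same $\Gamma$ and take $r=1$ with zero defect, which gains $G^2/2$. For products of curves the result is sharp in every cover. On any surface there are sets $\cP$ for which \eqref{eq:main} stays positive up to $G^2=(2-o(1))n$.

In \S\ref{sec:range} we find the exact range. Let $G$ be ample, $H$ very ample, and $p$ the characteristic. Theorem~\ref{thm:range} states that
\begin{quote}
\emph{$\delta(G)=0$ if and only if, for every power $N$ of $p$, there is a nonzero ideal sheaf $\J$ vanishing on $\cP$ such that $\J^{[N]}(NG+K_X+4H)$ is generated by global sections at the points of $\cP$.}
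\end{quote}
Here $\J^{[N]}$ is generated by the $N$--th powers of the sections of $\J$. We do not determine the value of $\delta(G)$ in general; see \S\ref{sec:open}.

Several tools are borrowed. Separation of Frobenius powers of points was introduced by Musta\c{t}\u{a} and Schwede \cite{MS}, and Lemma~\ref{lem:uniform} is a regularity argument in the style of Keeler \cite{Keeler}. The parameter $r$ plays the role of the multiplicity in \cite{DKSS}. Producing sections on covers from Frobenius--semilinear equations goes back to Lange and Stuhler \cite{LS} and to Hochster and Huneke \cite{HH}; see \cite{Bhatt,BKP} for related results on finite covers.

\section{A quadratic bound for codes from surfaces}\label{sec:bound}

\subsection{Context and notation}
Let $X$ be a smooth projective geometrically connected surface over a field $\Fq$ of characteristic $p$, and let $\cP$ be a set of $n\geq1$ rational points. The code $C(X,\cP,G)$ is obtained by evaluating $\H^0(X,G)$ at $\cP$, after trivialising $\O(G)$ at these points. Extension of scalars does not change the minimum distance, so \emph{we work over $\Fqbar$ from now on}. We write $\I$ for the ideal sheaf of $\cP$ and $K$ for a canonical divisor, and we fix a very ample divisor $H$.

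A \emph{cover} is a finite surjective morphism $f:Y\to X$ with $Y$ an integral normal surface. It is flat because $Y$ is Cohen--Macaulay. A \emph{$\cP$--cover} is a cover that is \'etale above $\cP$. Every $\cP$--cover has a model over a finite field in which $\cP$ splits totally. We put
\[
\delta(G)=\inf_{f\ \cP\text{--cover}}\frac{d\bigl(C(Y,f^{-1}(\cP),f^*G)\bigr)}{\deg f},
\]
where the zero code has distance $+\infty$.

For a power $N$ of $p$, let $F_N$ be the absolute $N$--th power Frobenius morphism. On a smooth surface it is finite and flat of degree $N^2$. Hence $F_N^*\J=\J^{[N]}$ for every ideal $\J$, and this operation multiplies colengths by $N^2$. If $\m$ is the ideal of a smooth point, a check on monomials gives
\begin{equation}\label{eq:monomials}
\m^{(r+1)N}\subseteq(\m^r)^{[N]}\qquad(r\geq0).
\end{equation}
We use Fujita's theorem \cite{Fujita}: a projective variety has an ample divisor $A_0$ such that $\H^i(A_0+D)=0$ for all $i>0$ and all nef divisors $D$.

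In the next lemma, the twist does not depend on the cover.

\begin{lem}\label{lem:uniform}
Let $f:Y\to X$ be a cover, and consider the vector bundle $\V=(F_N\circ f)_*\O_Y$. For every sufficiently large power $N$ of $p$, the bundle $\V^\vee(K+3H)$ is globally generated.
\end{lem}

\begin{proof}
Put $\mathcal E=(f_*\O_Y)^\vee(K)$. Duality for $F_N$ gives $\V^\vee(K)\simeq F_{N*}\mathcal E$. For $i=1,2$ and $N$ large, Serre vanishing gives
\[
\H^i\bigl(\V^\vee(K+(3-i)H)\bigr)=\H^i\bigl(\mathcal E(N(3-i)H)\bigr)=0.
\]
So $\V^\vee(K+3H)$ is $0$--regular in the sense of Castelnuovo and Mumford, hence globally generated.
\end{proof}

\subsection{The defect of a divisor}

\begin{defn}\label{def:defect}
Let $\Gamma$ be a nef $\Q$--divisor and $r\geq1$ an integer. Consider powers $N_i\to\infty$ of $p$ and divisors $B_i$ such that the numerical class of $B_i/N_i$ tends to $r\Gamma$. Let $c_i$ be the dimension of the cokernel of
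\[
\H^0(X,B_i)\longrightarrow\H^0\bigl(X,\O(B_i)\otimes\O_X/(\I^r)^{[N_i]}\bigr).
\]
The \emph{defect} $e_r(\Gamma)$ is the infimum of $\liminf c_i/N_i^2$ over all such sequences.
\end{defn}

It can be estimated in three ways.

\begin{prop}\label{prop:defect}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $\pi$ be the blowup of $X$ at $\cP$, with exceptional divisor $E=\sum E_P$. If $\Gamma$ is a $\Q$--divisor with $\pi^*\Gamma-E$ nef, then $e_r\bigl((1+\frac1r)\Gamma\bigr)=0$ for all $r$. The hypothesis holds for every $\cP$--interpolating system.
\item If $A$ and $B$ are nef effective divisors without common component and $\cP\subseteq A\cap B$, then $e_1(A+B)=0$.
\item If $\Gamma$ is nef and $N$ is a power of $p$ such that $N\Gamma$ is integral, then
\[
e_1(\Gamma)\leq n-\tfrac12\Gamma^2+N^{-2}\,h^0\bigl(\I^{[N]}(N\Gamma+K+3H)\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The divisor $\Gamma$ is nef, being the pushforward of a nef divisor. Let $\pi^*A-\sum a_PE_P$ be an ample divisor on the blowup given by Fujita's theorem; note that $a_P>0$. For a power $N$ of $p$, let $M$ be the least integer $\geq(r+1)N$ such that $M\Gamma$ is integral. Then
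\[
\H^1\Bigl(X,\O(A+M\Gamma)\otimes\prod_P\m_P^{M+a_P}\Bigr)=0.
\]
By \eqref{eq:monomials}, the map of Definition~\ref{def:defect} is onto for the divisor $A+M\Gamma$. Since $(A+M\Gamma)/N$ tends to $(r+1)\Gamma$, the defect vanishes.

A $\cP$--interpolating system has two members $D_1,D_2$ through $\cP$ without common component \cite[Proposition 1.7]{CLP}. The effective divisors $\pi^*D_i-E$ share only exceptional components, on which $\pi^*\Gamma-E$ has degree $1$. So this class is nef.

(b) Let $\I_Z\subseteq\I$ be the ideal of the scheme $A\cap B$, and let $A_0$ be given by Fujita's theorem on $X$. The Koszul sequence
\[
0\to\O(A_0)\to\O(NA+A_0)\oplus\O(NB+A_0)\to\I_Z^{[N]}(NA+NB+A_0)\to0
\]
shows that the last sheaf has no $\H^1$. So the map of Definition~\ref{def:defect} is onto for $NA+NB+A_0$.

(c) For a large power $M$ of $p$, Lemma~\ref{lem:uniform} with $Y=X$ gives an injection of $F_{M*}\O_X$ into $\O(K+3H)^{\oplus M^2}$. Hence
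\[
h^0\bigl(\I^{[MN]}(MN\Gamma)\bigr)=h^0\bigl(F_{M*}\O_X\otimes\I^{[N]}(N\Gamma)\bigr)\leq M^2\,h^0\bigl(\I^{[N]}(N\Gamma+K+3H)\bigr).
\]
This bounds the kernel of the map of Definition~\ref{def:defect} for $MN\Gamma$. Its target has dimension $n(MN)^2$, and its source has dimension $\frac12(MN)^2\Gamma^2+o(M^2)$.
\end{proof}

\subsection{A lower bound for the minimum distance}

\begin{thm}\label{thm:bound}
Let $\Gamma$ be a nef $\Q$--divisor on $X$ and $r\geq1$ an integer. Let $f:Y\to X$ be a cover, and $\cP_0\subseteq f^{-1}(\cP)$ a set of smooth points of $Y$. Let $D$ be a Cartier divisor on $Y$ such that $(rf^*\Gamma-D)\cdot H'>0$ for some nef Cartier divisor $H'$. Then a nonzero section of $\O_Y(D)$ vanishes at no more than
\[
f^*\Gamma\cdot D-\frac{D^2}{2r}+\frac{e_r(\Gamma)}{r}\deg f
\]
points of $\cP_0$. In particular, \eqref{eq:main} holds for every divisor $G$ on $X$ with $(r\Gamma-G)\cdot H>0$.
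\end{thm}

\begin{proof}
Put $m=\deg f$, and let $N_i,B_i,c_i$ be as in Definition~\ref{def:defect}. Choose a divisor $A$ on $X$ and a map $\O_X^m\to(f_*\O_Y)(A)$ that is an isomorphism at every point of $\cP$. Set $L_i=f^*(B_i+A)$. Tensoring the chosen map with $\O(B_i)$ shows that the cokernel of
\[
\H^0(Y,L_i)\longrightarrow\H^0\bigl(Y,\O(L_i)\otimes\O_Y/(\I^r)^{[N_i]}\O_Y\bigr)
\]
has dimension at most $mc_i$.

Let $y$ be a nonzero section of $\O_Y(D)$, and let $Z\subseteq\cP_0$ be its set of zeros. For $Q\in Z$, put $\fa_Q=(y)+\m_Q^r\subseteq\O_{Y,Q}$. This ideal contains $\I^r\O_{Y,Q}$. Its colength is at least $r$, because the local ring $\O_{Y,Q}/(y)$ has dimension one. Therefore the map
\[
\H^0(Y,L_i)\longrightarrow\bigoplus_{Q\in Z}\O_{Y,Q}/\fa_Q^{[N_i]}
\]
has rank at least $rN_i^2|Z|-mc_i$. Its kernel contains $y^{N_i}\H^0(Y,L_i-N_iD)$. Thus
\begin{equation}\label{eq:count}
rN_i^2|Z|\leq mc_i+h^0(L_i)-h^0(L_i-N_iD).
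\end{equation}

We estimate the last two terms. Let $A'$ be an ample $\Q$--divisor on $X$, and let $M_i$ be the least integer $\geq N_i$ such that $M_i(r\Gamma+A')$ is integral. By Riemann--Roch, $M_i(r\Gamma+A')-B_i-A$ has a nonzero section for large $i$. So $h^0(L_i)\leq h^0\bigl(M_if^*(r\Gamma+A')\bigr)$. Since $f^*(r\Gamma+A')$ is ample and $A'$ can be arbitrarily small,
\[
\limsup h^0(L_i)/N_i^2\leq\tfrac12(rf^*\Gamma)^2.
\]
Next pass to a resolution of $Y$, which changes neither sections nor intersection numbers. There, Serre duality and the hypothesis on $H'$ give $h^2(L_i-N_iD)=0$ for large $i$. By Riemann--Roch,
\[
\liminf h^0(L_i-N_iD)/N_i^2\geq\tfrac12(rf^*\Gamma-D)^2.
\]
Dividing \eqref{eq:count} by $N_i^2$, we obtain $r|Z|\leq m\,e_r(\Gamma)+rf^*\Gamma\cdot D-\frac12D^2$.

For the last assertion, take a $\cP$--cover, $D=f^*G$, $H'=f^*H$ and $\cP_0=f^{-1}(\cP)$, which has $mn$ points.
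\end{proof}

Combining this with Proposition~\ref{prop:defect} gives the following bounds. In the first one we let $r\to\infty$.

\begin{cor}\label{cor:explicit}
Let $G$ be a divisor on $X$. In the three situations of Proposition~\ref{prop:defect} we have, respectively:
\begin{enumerate}[\rm(a)]
\item $\delta(G)\geq n-\Gamma\cdot G$;
\item $\delta(G)\geq n-(A+B)\cdot G+\frac12G^2$, provided $(A+B-G)\cdot H>0$;
\item $\delta(G)\geq\frac12(\Gamma-G)^2-N^{-2}h^0\bigl(\I^{[N]}(N\Gamma+K+3H)\bigr)$, provided $(\Gamma-G)\cdot H>0$.
\end{enumerate}
\end{cor}

\subsection{Examples and comparison with earlier estimates}
Part (a) of the corollary contains \eqref{eq:CLP}. With $\Gamma$ a multiple of $G$, it also gives Aubry's bound and Hansen's Seshadri bounds, as recalled in \cite[\S1.7]{CLP}. We call the bounds of type (a) \emph{linear}. They are sharp for affine Reed--Muller codes of degree less than $q$, so no improvement can be strict in all cases.

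\subsubsection{Grids}
In \cite[\S1.6]{CLP}, the classes used for grids on products of curves, fibred surfaces and Hirzebruch surfaces all have the form $\Gamma=A+B$ of part (b). So each of these estimates improves by $G^2/2$ when $(\Gamma-G)\cdot H>0$, and the improved estimate lifts to covers.

Let us spell out the case of a product of curves $X=C_1\times C_2$, with $\cP=\cP_1\times\cP_2$ and $|\cP_i|=t_i$. Take $A=\cP_1\times C_2$ and $B=C_1\times\cP_2$. Let $G$ be the sum of $a<t_1$ distinct components of $A$ and $b<t_2$ distinct components of $B$. Then every $\cP$--cover $f:Y\to X$ satisfies
\[
d\bigl(C(Y,f^{-1}(\cP),f^*G)\bigr)=(t_1-a)(t_2-b)\deg f .
\]
Indeed, (b) gives the lower bound, and the section with divisor $f^*G$ attains it.

By contrast, suppose that $\pi^*\Gamma-E$ is nef. Intersecting it with the strict transforms of the components of $G$ gives $\Gamma\cdot G\geq at_2+bt_1$. So every linear bound loses at least $ab$, and is void as soon as $a/t_1+b/t_2\geq1$.

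\subsubsection{An arbitrary surface}
Let $t$ be a large integer and $n=h^0(tH+K+3H)$. After a finite extension of the ground field, choose a set $\cP$ of $n$ points that lies on no member of $|tH+K+3H|$. For $0<s<t$, part (c) with $N=1$ and $\Gamma=tH$ gives
\[
\delta(sH)\geq\tfrac12(t-s)^2H^2 .
\]
Let $t\to\infty$ with $(s/t)^2\to R\in(0,1)$. The rate of $C(X,\cP,sH)$ tends to $R$, and
\[
\liminf\delta(sH)/n\geq\bigl(1-\sqrt R\bigr)^2.
\]
For $R>1/2$ we eventually have $(sH)^2>n$, and all linear bounds are void. For plane codes, without covers, this trade-off between rate and distance appears in the work of Kopparty, Kumar and Sha \cite{KKS}.

\section{The range of positive relative distance}\label{sec:range}

\subsection{The criterion}

\begin{defn}
Let $N\geq1$ be a power of $p$. A divisor $B$ on $X$ is \emph{$\cP$--vanishing of level $N$} if there is a nonzero ideal sheaf $\J\subseteq\I$ such that the global sections of $\J^{[N]}(B)$ generate its stalk at every point of $\cP$.
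\end{defn}

\begin{thm}\label{thm:range}
For an ample divisor $G$ on $X$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\delta(G)>0$.
\item There is $c>0$ such that, on every $\cP$--cover $f$, every nonzero section of $f^*G$ is nonzero at $c\deg f$ or more points of $f^{-1}(\cP)$.
\item For some power $N$ of $p$, the divisor $NG+K+4H$ is not $\cP$--vanishing of level $N$.
\end{enumerate}
\end{thm}

Clearly (ii) implies (i). We prove that (i) implies (iii) in \S\ref{ss:construct}, and that (iii) implies (ii) in \S\ref{ss:descend}.

\begin{rem}
Assume (iii), and consider a tower of covers over $\Fq$ in which $\cP$ splits totally. By (ii), the evaluation maps are injective and the relative distances are bounded away from zero. Suppose moreover that the tower is infinite and \'etale, that $(G-K)\cdot H>0$ and that $\chi(\O(G))>0$. By Riemann--Roch the rates are then at least $\chi(\O(G))/n$, so the codes are asymptotically good.
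\end{rem}

\subsection{Covers carrying words of small weight}\label{ss:construct}

\begin{prop}\label{prop:upper}
Let $G$ be ample. If $tG$ is $\cP$--vanishing of level $N$ for an integer $t\geq N$, then $\delta(G)\leq n(1-N/t)$.
\end{prop}

\begin{proof}
Let $\J$ be an ideal as in the definition.

\medskip\noindent\textbf{Step 1. A vector bundle mapping onto $\J$.}
Since $X$ is a smooth surface, there is a resolution $0\to\mathcal K\to\mathcal E\to\J\to0$ by vector bundles. Let $A$ be a large multiple of $G$. Then $\mathcal K^\vee(A)$ is globally generated, so $\mathcal K$ embeds in some $\O(A)^{\oplus k}$ with locally free quotient. We may also assume that $\O(NA+tG)$ is globally generated and has no $\H^1$. The pushout $\W=(\mathcal E\oplus\O(A)^{\oplus k})/\mathcal K$ is a vector bundle, and it fits into an exact sequence
\[
0\to\O(A)^{\oplus k}\to\W\to\J\to0.
\]
Apply $F_N^*$ and twist by $tG$. All global sections of $\J^{[N]}(tG)$ lift, so $(F_N^*\W)(tG)$ is generated by global sections at the points of $\cP$.

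\medskip\noindent\textbf{Step 2. A section vanishing at all points above $\cP$.}
Choose positive integers $r,s$ with $r/s>t/N$ and $p\nmid s$. The construction of Bloch and Gieseker \cite{BG} gives a $\cP$--cover $f_1:X_1\to X$ and a line bundle $\Lambda$ with $\Lambda^s\simeq f_1^*\O(G)$. Explicitly, write $G$ as a difference of two very ample divisors, and choose coordinates for the two embeddings that do not vanish on $\cP$. Pull back the maps that raise the coordinates to the power $s$, and normalise an irreducible component. The bundle $\Lambda$ is ample.

Put $\W_1=f_1^*\W\otimes\Lambda^r$. For a power $M$ of $p$ we have
\[
F_{MN}^*\W_1\simeq f_1^*F_M^*\bigl((F_N^*\W)(tG)\bigr)\otimes\Lambda^{M(rN-st)}.
\]
Take $M>1$ so large that $\W_1^\vee\otimes\Lambda^{M(rN-st)}$ is globally generated. By Step 1, a general homomorphism $\varphi:\W_1\to F_{MN}^*\W_1$ is then an isomorphism at all points above $\cP$.

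In the total space of $\W_1$, let $Z$ be the subscheme defined by $F_{MN}^*w=\varphi(w)$. Its local equations are $w_i^{MN}=\sum_j\varphi_{ij}w_j$. So $Z$ is finite and flat over $X_1$, and \'etale wherever $\varphi$ is invertible. At such a point, the solutions span the fibre of $\W_1$, since they are the fixed vectors of a bijective Frobenius--semilinear map over $\Fqbar$.

The map $\W\to\J\subseteq\O_X$ sends the tautological section of $\W_1$ on $Z$ to a section $y$ of $\Lambda^r$. By the spanning property at a general point, $y$ is nonzero on some irreducible component of $Z$. The normalisation $Y$ of this component is a $\cP$--cover of $X$. Since $\J\subseteq\I$, the section $y$ vanishes at every point of $Y$ above $\cP$.

\medskip\noindent\textbf{Step 3. From $\Lambda^r$ to $\Lambda^s$.}
Fix a prime divisor $D$ on $Y$ that avoids the points above $\cP$ and is not contained in $\dv y$. Choose positive integers $a,b$ with $p\nmid a(b-a)$, such that $a/b$ is slightly less than $s/r$ and both $b-a$ and $sb-ra$ are large. This is possible because $s<r$. By ampleness, there are sections
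\[
u\in\H^0(Y,\Lambda^{s(b-a)}),\qquad v\in\H^0(Y,\Lambda^{sb-ra})
\]
that vanish to order exactly one along $D$ and at no point above $\cP$. In the total space of $\Lambda^s$, consider the equation
\[
T^b-uT^a+vy^a=0 .
\]
It is Eisenstein along $D$. So it defines an integral surface, whose normalisation $Y'$ is finite of degree $b$ over $Y$.

We solve the equation in the completed local ring of $Y$ at a point above $\cP$. It reduces to $T^a(T^{b-a}-u)=0$, so Hensel's lemma gives $b-a$ distinct roots that are units. The substitution $T=yS$ leads to $y^{b-a}S^b-uS^a+v=0$. This gives $a$ further distinct roots, each equal to $y$ times a unit. Thus the polynomial splits into distinct linear factors. Normalisation commutes with completion, so $Y'$ is a $\cP$--cover of $X$.

On $Y'$, the coordinate $T$ is a section of the pullback of $G$. It is nonzero at exactly a proportion $1-a/b>0$ of the points above $\cP$. Hence $\delta(G)\leq n(1-a/b)$. Finally let $a/b\to s/r$, and then $s/r\to N/t$.
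\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
Choose $k>0$ such that $kG-K-4H$ is globally generated. If (iii) fails, then $(N+k)G$ is $\cP$--vanishing of level $N$ for every power $N$ of $p$. Proposition~\ref{prop:upper} gives $\delta(G)\leq nk/(N+k)$, so $\delta(G)=0$.
\end{proof}

\subsection{From words of small weight to ideals on the bottom surface}\label{ss:descend}
We need some local notation. For $P\in\cP$, let $R_P$ be the completed local ring of $X$ at $P$. If $f:Y\to X$ is a $\cP$--cover and $Q$ lies above $P$, we write $Q|P$ and identify the completed local ring at $Q$ with $R_P$. For a Weil divisor $D$ on $Y$, the formal germs then satisfy
\begin{equation}\label{eq:push}
(f_*D)_P=\sum_{Q|P}D_Q .
\end{equation}
A \emph{branch} at $P$ is a prime element $\beta$ of $R_P$, taken up to a unit. We write $(\beta\cdot\xi)=\dim R_P/(\beta,\xi)$.

The idea of the proof is to take for $\J$ a smallest ideal containing almost all the germs of a section of small weight. After raising the section to a large power of $p$, an auxiliary section of small degree corrects the remaining germs. Lemma~\ref{lem:uniform} then carries the result down to $X$.

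\begin{proof}[Proof that {\rm(iii)} implies {\rm(ii)}]
Suppose that (ii) fails. Then there is a sequence of $\cP$--covers $f_j:Y_j\to X$ of degrees $m_j$, with nonzero sections $y_j$ of $f_j^*G$ that vanish at all but $o(m_j)$ points above $\cP$. Here $o(m_j)$ denotes a quantity whose ratio to $m_j$ tends to $0$; the degrees need not tend to infinity. We omit the index $j$, and all assertions are meant for large $j$.

For $Q|P$, let $\eta_Q\in R_P$ be the germ of $y$ at $Q$. Put $\Delta=f_*\dv y\sim mG$. A sequence of ideal sheaves $\J$ on $X$, defined along a subsequence of the indices, is called \emph{admissible} if $\eta_Q\in\J R_P$ for all but $o(m)$ points $Q\in f^{-1}(\cP)$.

\medskip\noindent\textbf{Step 1. The divisorial part of the ideal.}
Consider sequences of effective divisors $C$ such that every component of $C$ meets $\cP$ and $\O(-C)$ is admissible. An example is $C=0$. By \eqref{eq:push} we have $\Delta\geq(m-o(m))C$, so $H\cdot C\leq2H\cdot G$. Among all subsequences and all such sequences of constant degree $H\cdot C$, choose one of maximal degree. We restrict to this subsequence, and let $\gamma_P$ be a local equation of $C$ at $P$.

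We claim that there is $\theta>0$, independent of $j$, such that for every $P\in\cP$ and every branch $\beta$ at $P$,
\begin{equation}\label{eq:theta}
\bigl|\{Q|P:\ \eta_Q\notin(\beta\gamma_P)\}\bigr|\geq\theta m .
\end{equation}
Otherwise, along a subsequence, there are $P$ and $\beta$ for which this number is $o(m)$. Then $\beta$ is a branch of an irreducible component $C'$ of $\Delta$. Let $k\geq0$ be the multiplicity of $C'$ in $C$. Let $D'$ be the sum of the prime divisors of $Y$ above $C'$ along which $y$ has order greater than $k$, and write $f_*D'=m'C'$.

Let $\beta'$ be any branch of $C'$ at any point $P'\in\cP$. By \eqref{eq:push}, exactly $m'$ points $Q|P'$ satisfy $\ord_{\beta'}\eta_Q>k$. Taking $\beta'=\beta$ shows that $m'=m-o(m)$. Since $\Delta\geq m'C'$, the degree of $C'$ is bounded, and so is its number of branches at $\cP$. It follows that $\O(-C-C')$ is admissible. This contradicts the choice of $C$ and proves \eqref{eq:theta}.

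\medskip\noindent\textbf{Step 2. The zero--dimensional part.}
Consider admissible sequences $\J=\fa\cdot\O(-C)$ such that $\O_X/\fa$ is supported in $\cP$. Call $Q|P$ \emph{good} if $\eta_Q\in\J R_P$, and \emph{bad} otherwise. For good $Q$, write $\eta_Q=\gamma_P\eta'_Q$ with $\eta'_Q\in\fa R_P$. We first bound the colength of $\fa$.

Fix $P$. Write $\Delta_P=\sum n_\beta\beta$ as a sum of branches, and put $s_\beta=\sum_{\beta'\neq\beta}n_{\beta'}(\beta\cdot\beta')$. Then
\begin{equation}\label{eq:bezout}
\sum_\beta n_\beta s_\beta\leq(H\cdot\Delta)^2=m^2(H\cdot G)^2 .
\end{equation}
Indeed, by B\'ezout's theorem, two distinct integral curves of degrees $d,d'$ have intersection number at most $dd'$. For a single integral curve of degree $d$ and arithmetic genus $p_a$, the sum of $(\beta\cdot\beta')$ over ordered pairs of distinct branches at $P$ is at most $2p_a\leq(d-1)(d-2)$.

For each branch $\beta$ of $\Delta_P$, \eqref{eq:theta} provides at least $\theta m/2$ good points $Q|P$ with $\beta\nmid\eta'_Q$. The sum of $(\beta\cdot\eta'_Q)$ over these points is at most $s_\beta$. Hence a general linear combination $\xi$ of the $\eta'_Q$, with $Q|P$ good, satisfies
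\[
(\beta\cdot\xi)\leq\frac{2s_\beta}{\theta m}\quad\text{for all branches $\beta$ of $\Delta_P$}.
\]
For every good $Q|P$, the ideal $\fa R_P$ contains $\eta'_Q$ and $\xi$, so
\[
\dim R_P/\fa R_P\leq\sum_\beta\ord_\beta(\eta'_Q)\,(\beta\cdot\xi).
\]
We sum over the good points above $P$, of which there are at least $m/2$. With \eqref{eq:bezout}, this gives $\dim R_P/\fa R_P\leq4(H\cdot G)^2/\theta$.

We can therefore choose a further subsequence, and an admissible $\J=\fa\cdot\O(-C)$, for which the total colength $\ell$ of $\fa$ is constant and maximal among all such choices. Fix them. We then have the following property.
\begin{quote}
$(*)$ For any sequence of sets $S$ of good points that omit only $o(m)$ points of $f^{-1}(\cP)$, and for every $P\in\cP$, the germs $\eta_Q$ with $Q\in S$ and $Q|P$ generate $\J R_P$.
\end{quote}
Suppose that this failed for infinitely many $j$. By Nakayama's lemma, the corresponding $\eta'_Q$ would lie in an ideal of codimension one in $\fa R_P$. This would give an admissible sequence of colength $\ell+1$, which is impossible.

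Applying $(*)$ to the good points at which $y$ vanishes, we get $\J\subseteq\I$.

\medskip\noindent\textbf{Step 3. An auxiliary section.}
Let $b=o(m)$ be the number of bad points. Let $\widetilde Y\to Y$ be a resolution that is an isomorphism over the smooth locus, and let $g:\widetilde Y\to X$ be the induced map. On $\widetilde Y$, write
\[
\dv y-g^*C=D-U,
\]
where $D$ and $U$ are effective and have no common component. The divisor $U$ is at most $g^*C$ and avoids the good points. So $g_*U\leq bC$ by \eqref{eq:push}. Since $U\cdot D\geq0$, we also have $U^2\geq-g_*U\cdot(G-C)$. Curves of bounded degree on $X$ have bounded intersection numbers with each other, with themselves and with $G$. Hence
\[
g^*H\cdot U=o(m),\qquad U^2\geq-o(m).
\]

Blow up the bad points of $\widetilde Y$, and let $E'$ be the exceptional divisor. We keep the notation $g^*H$ and $U$ for the total transforms. For $0<\varepsilon\leq1$, the divisor $L=\varepsilon g^*H-U-(\ell+1)E'$ satisfies
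\[
L^2\geq\varepsilon^2mH^2-o(m),\qquad L\cdot g^*H=\varepsilon mH^2-o(m),
\]
with error terms independent of $\varepsilon$. Choose negative powers $\varepsilon=\varepsilon_j$ of $p$ that tend to $0$ slowly enough for both numbers to be positive. By Riemann--Roch, every large integral multiple of $L$ then has a nonzero section.

Now fix any power $N$ of $p$, independent of $j$. For each $j$, choose a power $M$ of $p$ so large that $MNL$ is integral and has a nonzero section, and that Lemma~\ref{lem:uniform} applies to $\V=(F_M\circ f)_*\O_Y$. We obtain a nonzero section $\alpha\in\H^0(Y,\varepsilon MNf^*H)$ such that, on $\widetilde Y$, the divisor $\dv\alpha-MNU$ is effective and has multiplicity at least $(\ell+1)MN$ at each bad point. Its germs $\alpha_Q$ satisfy
\begin{equation}\label{eq:germs}
\alpha_Q\,\eta_Q^{MN}\in\J^{[MN]}R_P\qquad\text{for all $P\in\cP$ and all $Q|P$}.
\end{equation}
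This is clear if $Q$ is good. If $Q$ is bad, the product lies in $\gamma_P^{MN}\m_P^{(\ell+1)MN}R_P$, because $\dv y+U\geq g^*C$. We conclude by \eqref{eq:monomials} and the inclusion $\m_P^\ell R_P\subseteq\fa R_P$.

By \eqref{eq:push} and the very ampleness of $H$,
\[
\sum_{Q|P}\mult_Q\alpha=\mult_P(f_*\dv\alpha)\leq\varepsilon MNmH^2 .
\]
So at most $n\varepsilon NmH^2=o(m)$ points $Q$ have $\mult_Q\alpha\geq M$. Hence $(*)$ applies to the set $S$ of good points with $\mult_Q\alpha<M$.

Finally, $\varepsilon N\leq1$ for large $j$. Multiplying $\alpha$ by a power of a section of $H$ that vanishes nowhere on $\cP$, we may assume that $\alpha\in\H^0(Y,Mf^*H)$. This affects neither \eqref{eq:germs} nor $S$.

\medskip\noindent\textbf{Step 4. Descent to $X$.}
Fix a large $j$. By the projection formula, $\sigma=\alpha y^{MN}$ is a global section of $\V(NG+H)$. Let $\fc\subseteq\O_X$ be the ideal generated by the coordinates of $\sigma$ in local bases. Contraction with $\sigma$ gives a surjection
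\[
\V^\vee(K+3H)\longrightarrow\fc(NG+K+4H).
\]
So the right--hand side is globally generated.

We compute $\fc$ at $P\in\cP$. We have $\V\otimes R_P=\bigoplus_{Q|P}F_{M*}R_P$. If $x_1,x_2$ are local parameters, each summand is free on the monomials $x_1^{i_1}x_2^{i_2}$ with $0\leq i_1,i_2<M$. By \eqref{eq:germs}, all coordinates of $\sigma$ lie in $\J^{[N]}R_P$.

Conversely, the coordinates of the component $\alpha_Q(\eta_Q^N)^M$ are those of $\alpha_Q$ multiplied by $\eta_Q^N$. If $Q\in S$, one coordinate of $\alpha_Q$ is a unit, since $\mult_Q\alpha<M$. Thus $\eta_Q^N\in\fc R_P$ for all $Q\in S$ above $P$. By $(*)$, we conclude that $\fc R_P=\J^{[N]}R_P$.

Every component of $C$ meets $\cP$, so $\fc\subseteq\O(-NC)$. Since $\J=\O(-C)$ away from $\cP$, we get $\fc\subseteq\J^{[N]}$ on all of $X$, with equality at the points of $\cP$. Hence $NG+K+4H$ is $\cP$--vanishing of level $N$. As $N$ was arbitrary, (iii) fails.
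\end{proof}

\subsection{Example: the existence of sections is not enough}
Suppose that $\I^{[N]}(NG+K+4H)$ has no nonzero section. Then (iii) holds, and Corollary~\ref{cor:explicit}(c) with $\Gamma=G+H/N$ gives the explicit bound $\delta(G)\geq H^2/(2N^2)$. The range given by Theorem~\ref{thm:range} is strictly larger than the range covered by this condition.

Let $X$ be the blowup of $\P^2$ at the $21$ nodes of a rational nodal curve of degree $8$. Let $h$ be the pullback of a line, $C\sim8h-2\sum E_i$ the strict transform of the curve, and $G=6h-\sum E_i$. We have $2G\sim C+4h$, $G\cdot E_i=1$, $G\cdot C=6$ and $G^2=15$. So $G$ is ample by the Nakai--Moishezon criterion. Let $\cP$ consist of $7$ points of $C$.

Since $G^2>2n$ and defects are nonnegative, Proposition~\ref{prop:defect}(c) with $\Gamma=G+H/N$ shows that $\I^{[N]}(NG+K+4H)$ has nonzero sections for every $N$.

Nevertheless $\delta(G)\geq1/4$. Let $y$ be a nonzero section of $f^*G$ on a $\cP$--cover of degree $m$. Intersecting $f_*\dv y$ with $h$ shows that the components of $f^{-1}(C)$ contained in $\dv y$ have total degree at most $3m/4$ over $C$. Any other component, of degree $k$ over $C$, contains $7k$ points above $\cP$, and $y$ vanishes at no more than $6k$ of them. The components are disjoint above $\cP$ because $C$ is smooth. So $y$ has weight at least $m/4$.

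\section{Open problems}\label{sec:open}

\subsection{The value of $\delta(G)$}
Theorem~\ref{thm:bound} bounds $\delta(G)$ from below, Proposition~\ref{prop:upper} bounds it from above, and Theorem~\ref{thm:range} decides when it vanishes. We have no general formula for it. The constant in Theorem~\ref{thm:range}(ii) comes from an argument by contradiction and is not explicit.

\subsection{A fixed ground field}
Our lower bounds apply in particular to finite morphisms of smooth surfaces over $\Fq$ in which $\cP$ splits totally. The covers of \S\ref{ss:construct}, however, may be singular away from the points above $\cP$, and $\cP$ splits in them only over an extension of $\Fq$. Thus Theorem~\ref{thm:range} gives the optimal range for bounds which, like \eqref{eq:CLP}, are geometric and valid on normal covers. How much larger is the range if one considers only covers that split over $\Fq$ itself?

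\end{document}
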